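\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title{\bfseries Exact rates of normal approximation for the nearest neighbour embracing graph in Euclidean and hyperbolic space}
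\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum of the $\alpha$-th powers of the edge lengths of the Poisson nearest neighbour embracing graph in a ball of volume $V$ in $\RR^d$ or $\HH^d$. A central limit theorem holds precisely for $\alpha\ge-d/2$, and we obtain sharp rates in the Kolmogorov and Wasserstein distances. For $\alpha>-d/3$ the distance is $O(V^{-1/2})$, and this is the exact order for all but finitely many $\alpha$. Sambale, Th\"ale and Trauthwein expected it to be the exact order for every $\alpha\ge0$. In all sufficiently high dimensions we prove this in hyperbolic space and disprove it in Euclidean space.
\end{abstract}

\section{Introduction}

Let $\XX^d$, $d\ge2$, be the Euclidean space $\RR^d$ or the hyperbolic space $\HH^d$ of curvature $-1$, with distance $d(\cdot,\cdot)$, volume $\vol$ and a fixed origin $p$. Let $\eta$ be a Poisson process with intensity measure $\vol$. The \emph{nearest neighbour embracing graph} $\mathrm{NNE}(\eta)$ of Chiu and Molchanov \cite{CM} joins every $x\in\eta$ to its $k$ nearest neighbours, where $k$ is the least number for which the convex hull of these neighbours contains $x$. We write $x\sim y$ if one of the two points is joined to the other. For $\alpha\in\RR$ we consider
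\[
F_t=F_t^{(\alpha)}:=\frac12\sum_{x\in\eta\cap B_t}\ \sum_{y\sim x}d(x,y)^\alpha,\qquad V:=\vol(B_t),
\]
where $B_t=B(p,t)$ is the closed ball of radius $t$ around $p$.

Let $N$ be a standard Gaussian random variable with distribution function $\Phi$. We denote the supremum norm on $\RR$ by $\|\cdot\|_K$ and the $L^1$-norm by $\|\cdot\|_W$. The Kolmogorov and Wasserstein distances are then
\[
\dist_\diamondsuit(X,N)=\|\PP(X\le\cdot\,)-\Phi\|_\diamondsuit,\qquad\diamondsuit\in\{K,W\}.
\]
Sambale, Th\"ale and Trauthwein \cite[Theorem 1.1]{STT} showed that for $\alpha\ge0$ both distances between the standardized $F_t$ and $N$ are $O(V^{-1/2})$. They left two questions open. The first is what happens for negative exponents, for which they predicted rates in the range $\alpha>-d/2$. The second is whether $V^{-1/2}$ is also a lower bound, as they expected.

Our first result identifies the leading term of both distances. Put $\gamma:=d/|\alpha|$ if $\alpha<0$ and $\gamma:=\infty$ otherwise. Let $\kappa_d$ be the volume of the Euclidean unit ball, let $\cum_k$ denote the $k$-th cumulant, and put $c_\diamondsuit:=\|\Phi'''\|_\diamondsuit/6$. Thus $c_K=1/(6\sqrt{2\pi})$ and $c_W=2/(3\sqrt{2\pi e})$. For $2<\gamma<3$ define the non-zero function
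\[
G_\gamma(x):=\int_0^\infty\Big(\Phi(x-y)-\Phi(x)+y\Phi'(x)-\frac{y^2}2\Phi''(x)\Big)\gamma y^{-\gamma-1}\,dy .
\]

\begin{theorem}\label{thm:rates}
Let $\alpha>-d/2$ and $\diamondsuit\in\{K,W\}$. The limit $\sigma^2:=\lim_{t\to\infty}\Var F_t/V$ exists in $(0,\infty)$, and for $\alpha>-d/3$ the limit $\tau(\alpha):=\lim_{t\to\infty}\cum_3(F_t)/V$ exists in $\RR$. As $t\to\infty$,
\[
\dist_\diamondsuit\Big(\frac{F_t-\EE F_t}{\sqrt{\Var F_t}},N\Big)=
\begin{cases}
\big(c_\diamondsuit|\tau(\alpha)|\sigma^{-3}+o(1)\big)\,V^{-1/2},&\alpha>-d/3,\ \alpha\ne0,\\[1mm]
\big(\frac34\kappa_dc_\diamondsuit\sigma^{-3}+o(1)\big)\,V^{-1/2}\log V,&\alpha=-d/3,\\[1mm]
\big(\frac12\kappa_d\|G_\gamma\|_\diamondsuit\sigma^{-\gamma}+o(1)\big)\,V^{1-\gamma/2},&-d/2<\alpha<-d/3 .
\end{cases}
\]
For $\alpha=0$ the distance lies between two positive multiples of $V^{-1/2}$.
\end{theorem}

\begin{remark}
The prediction in \cite[Remark 1.2]{STT} is $V^{-1/2}$ for $\alpha>-d/4$, and $V^{-\delta}$ with any $\delta<1-2/\gamma$ for $-d/2<\alpha\le-d/4$. Rates of this form were proved by Trauthwein \cite{TT} for related graphs, and she asked whether they are optimal. For the present graph they are not, since $\min\{\frac12,\frac\gamma2-1\}>1-\frac2\gamma$ for $2<\gamma<4$.
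\end{remark}

For the remaining exponents the variance is infinite. The next theorem shows that the Gaussian range ends exactly at $-d/2$.

\begin{theorem}\label{thm:heavy}
(i) Let $\alpha=-d/2$ and $b_t^2:=\frac12\kappa_dV\log(V\log V)$. There are $c,C>0$ such that, for $\diamondsuit\in\{K,W\}$ and all large $t$,
\[
\frac c{\log V}\le\dist_\diamondsuit\Big(\frac{F_t-\EE F_t}{b_t},N\Big)\le\frac C{\log V}.
\]
(ii) Let $\alpha<-d/2$, and let $m_t$ be the expected contribution to $F_t$ of the edges longer than $V^{-1/d}$. Then $(F_t-m_t)/V^{1/\gamma}$ converges in distribution to the $\gamma$-stable law with characteristic function
\[
\theta\mapsto\exp\Big(\frac{\kappa_d}2\int_0^\infty\big(e^{i\theta y}-1-i\theta y\ind{y\le1}\big)\gamma y^{-\gamma-1}\,dy\Big).
\]
\end{theorem}

By Theorem \ref{thm:rates}, the rate $V^{-1/2}$ is exact for a non-zero exponent $\alpha>-d/3$ if and only if $\tau(\alpha)\ne0$. Whether this always holds turns out to depend on the curvature.

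\begin{theorem}\label{thm:tau}
There is an absolute constant $d_0$ such that the following holds.

(i) For every $\XX^d$, the function $\tau$ is real analytic on $(-d/3,\infty)$ and positive near both ends of this interval. Hence the distances have exact order $V^{-1/2}$ for all but finitely many $\alpha>-d/3$.

(ii) If $\XX^d=\HH^d$ and $d\ge d_0$, then $\tau(\alpha)>0$ for every $\alpha>-d/3$.

(iii) If $\XX^d=\RR^d$ and $d\ge d_0$, then $\tau$ has positive zeros $\alpha_d$ and $\alpha_d'$, where $\alpha_d/d\to1/3$ and $\alpha'_d/d\to1$ as $d\to\infty$. For these exponents both distances are $O(V^{-1/2-1/d})$.
\end{theorem}

Part (iii) disproves the lower bound expected in \cite{STT}. Its heuristic explanation is that in high Euclidean dimensions $F_t^{(\beta d)}$ behaves like a multiple of $\eta(B_t)^{1-\beta}$, whose third cumulant has the sign of $(1-\beta)(1-3\beta)$. We do not compute $d_0$, and we do not decide whether $\tau$ has zeros in a given low dimension.

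General upper bounds for Poisson functionals are given in \cite{TT} and, under fourth or fifth moment conditions, by Trauthwein and Yukich \cite{TY}, whose results cover hyperbolic space. Upper bounds for locally dependent sums with few moments are due to Chen and Shao \cite{CS}. Azmoodeh and Peccati \cite{AP} obtained Wasserstein lower bounds for edge counts in random geometric graphs. For the Gilbert graph, Gaussian and stable limits of length powers are found in \cite{RST}.

We do not use the Malliavin--Stein method, but expand the characteristic function. The correction terms are modelled on those for independent summands \cite{Hall}. We use cumulant measures in the spirit of \cite{BY}, and a conditioning argument of the type introduced by G\"otze and Hipp \cite{GH}. Hyperbolic boundary effects enter as in \cite{HLS}, and the approximation by a branching random walk in high dimensions follows an idea of \cite{Pen}.

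Section \ref{sec:prelim} contains the probabilistic tools and the geometry of the edges. Section \ref{sec:cum} provides estimates for cumulants and characteristic functions. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c,C>0$ may depend on $\XX^d$, on $\alpha$ and on fixed parameters such as the order of a cumulant, and $t$ is large. The letter $L$ stands for a fixed power of $\log V$, whose exponent may change from one occurrence to the next. A quantity is \emph{negligible} if it is $O(V^{-n})$ for every $n$. We write $dx$ for $\vol(dx)$.

\subsection{Poisson functionals}

For a function $G$ of a configuration $\mu$, put $D_xG(\mu):=G(\mu+\delta_x)-G(\mu)$ and $D_{x,y}:=D_yD_x$. We frequently use the multivariate Mecke equation \cite[Theorem 4.4]{LP}. Suppose that $G$ depends only on the points in a bounded set and grows at most polynomially in their number. If $\EE_\lambda$ refers to the intensity measure $\lambda\vol$, then differentiating the Poisson series gives
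\begin{equation}\label{eq:russo}
\frac{d}{d\lambda}\EE_\lambda G=\int\EE_\lambda D_xG\,dx .
\end{equation}

Give the points of $\eta$ independent uniform marks in $[0,1]$, and let $\eta_s$ consist of those with mark at most $s$. Put $P_sG(\mu):=\EE G(\mu+\eta')$, where $\eta'$ is a Poisson process of intensity $1-s$. For square-integrable $G$, the martingale $\EE[G\mid\eta_s]=P_sG(\eta_s)$ is the integral of $P_sD_xG(\eta_s)$ against the compensated marked process \cite{LPmart}. In particular,
\begin{equation}\label{eq:cov}
\Cov(G,G'\mid\eta_u)=\int_u^1\!\!\int\EE\big[P_sD_xG(\eta_s)\,P_sD_xG'(\eta_s)\mid\eta_u\big]\,dx\,ds .
\end{equation}
Keeping only the first term of the Fock space expansion \cite[Chapter 18]{LP} with respect to $\eta'$ gives
\begin{equation}\label{eq:chaos}
(1-s)\int(P_sD_xG)^2\,dx\le P_s(G^2)-(P_sG)^2 .
\end{equation}

We also need the following three results.

\begin{proposition}[{\cite[Theorem 1.1]{ST}}]\label{prop:ST}
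Let $G$ be square integrable with $\EE\int(D_xG)^2dx<\infty$. If $\EE\iint(D_{x,y}G)^2dx\,dy\le a\,\EE\int(D_xG)^2dx$, then $\Var G\ge4(a+2)^{-2}\,\EE\int(D_xG)^2dx$.
\end{proposition}

\begin{proposition}[{\cite[Chapter 9]{FMN}}]\label{prop:FMN}
Let $X_1,\dots,X_n$ be bounded by $A$ in absolute value and have a dependency graph of maximal degree $D$. Then $|\cum_k(\sum_jX_j)|\le2^{k-1}k^{k-2}n(D+1)^{k-1}A^k$ for all $k\ge2$.
\end{proposition}

\begin{proposition}[Esseen, see {\cite[Chapter V]{Petrov}}]\label{prop:Esseen}
Let $\Psi$ be differentiable and of bounded variation, with $\Psi(-\infty)=0$, $\Psi(\infty)=1$ and Fourier--Stieltjes transform $\hat\Psi$. For every random variable $X$ and $U>0$, with an absolute constant $C$,
\[
\|\PP(X\le\cdot\,)-\Psi\|_K\le C\int_{-U}^U\frac{|\EE e^{i\theta X}-\hat\Psi(\theta)|}{|\theta|}\,d\theta+\frac{C\|\Psi'\|_K}U .
\]
\end{proposition}

\subsection{Geometric ingredients}

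Put $v(r):=\vol(B_r)$. Then $v'(r)$ equals $d\kappa_dr^{d-1}$ in $\RR^d$ and $d\kappa_d\sinh^{d-1}r$ in $\HH^d$. In both cases,
\begin{equation}\label{eq:vol}
v'(r)=d\kappa_dr^{d-1}(1+O(r)),\qquad v(t+r)-v(t-r)\le CrV\qquad(0<r\le1).
\end{equation}

For a pair $e=\{x,y\}$ let $|e|:=d(x,y)$, $v_e:=v(|e|)$ and $Z_e:=B(x,|e|)\cup B(y,|e|)$. We integrate over pairs with $de:=\frac12dx\,dy$. Write $x\to y$ in $\mu$ if $x$ is not in the convex hull of $\{z\in\mu:0<d(x,z)<|e|\}$. Put $h_e(\mu):=1$ if $x\to y$ or $y\to x$, and $h_e(\mu):=0$ otherwise. Then, almost surely,
\[
F_t=\sum_{e\subset\eta}g_t(e)|e|^\alpha h_e(\eta),\qquad g_t(e):=\tfrac12\#(e\cap B_t).
\]
Two properties will be used throughout: \emph{$h_e(\mu)$ depends only on $\mu\cap Z_e\setminus e$, and it is decreasing in $\mu$.} Put $\bar h_e:=\EE h_e(\eta)$.

\begin{lemma}\label{lem:q}
Let $T:=E_0+2(E_1+\dots+E_d)$ with independent standard exponential variables $E_i$, and let $q(s):=\PP(T>s)$. Then $q(v_e)\le\bar h_e\le2q(v_e)$. Moreover,
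\[
q(s)\le Ce^{-s/3},\qquad1-q(s)\le s,\qquad q(s+s')\le q(s)q(s').
\]
\end{lemma}

\begin{proof}
The numbers $v(d(x,z))$, $z\in\eta$, form a unit-rate Poisson process on $(0,\infty)$. The directions from $x$ to these points are independent and uniform. A set contains $x$ in its convex hull exactly when the convex hull of its directions contains $0$; in $\HH^d$ this is seen in the Klein model centred at $x$.

Let $\cK$ be the number of directions needed for this. Wendel's theorem \cite{Wendel} states that $\PP(\cK>n)=2^{1-n}\sum_{i<d}\binom{n-1}i$. So $\cK-1$ is distributed as the time of the $d$-th head in fair coin tossing, and the $\cK$-th arrival time has the law of $T$. Hence $\PP(x\to y)=q(v_e)$.

The first two inequalities follow from $\EE e^{T/3}<\infty$ and $T\ge E_0$. For the third, split the ball of volume $s+s'$ into a ball and a shell. If the points of the whole ball fail to embrace $x$, then so do those of each part, and the parts are independent.
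\end{proof}

For a function $f\ge0$ on $(0,\infty)$ put $\langle f\rangle:=\int_0^\infty f(r)e^{-v(r)/9}v'(r)\,dr$. Note that $\langle r^a\rangle<\infty$ if and only if $a>-d$.

\begin{lemma}\label{lem:int}
Let $e_1,\dots,e_k$ be pairs formed from variables $z_1,\dots,z_n$, and let $\ell^*:=\max_i|e_i|$. Let $\int^*$ denote integration over $z_2,\dots,z_n$ with $z_1$ fixed, restricted to configurations of diameter at most $3k\ell^*$. Then
\[
\int^*f(|e_1|)\,q(v(\ell^*))\le C\langle f\rangle,\qquad\int^*f(|e_1|)\tilde f(|e_2|)\,q(v(\ell^*))\le C\langle f\rangle\langle\tilde f\rangle,
\]
where the second bound requires $e_1$ and $e_2$ to be different pairs of variables.
\end{lemma}

\begin{proof}
Choose a spanning tree on the variables that contains $e_1$ and $e_2$. By Lemma \ref{lem:q},
\[
q(v(\ell^*))\le Ce^{-v_{e_1}/9}e^{-v_{e_2}/9}\prod_{e}e^{-v(|e|/3k)/(9n)},
\]
where $e$ runs over the other links of the tree. Each factor of the product is integrable in one endpoint of its link. Now integrate the leaves one at a time. The first bound is proved in the same way.
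\end{proof}

For a set $A$ of one or two points, let $\cE_A$ be the set of pairs $e\subset\eta\cup A$ with $A\subset Z_e$ and $h_e(\eta)=1$. By locality and monotonicity, every functional $S=\sum_{e\subset\eta}f(e)h_e(\eta)$ with $f\ge0$ satisfies
\begin{equation}\label{eq:D}
|D_xS|\le\sum_{e\in\cE_x}f(e),\qquad|D_{x,y}S|\le\sum_{e\in\cE_{x,y}}f(e).
\end{equation}
The Mecke equation gives
\begin{equation}\label{eq:Ex}
\EE\sum_{e\in\cE_x}f(|e|)\le2\int_0^\infty f(r)(1+v(r))q(v(r))v'(r)\,dr\le C\langle f\rangle .
\end{equation}
In particular $\cE_x$ is almost surely finite. So the add-one cost of the whole graph is well defined by
\[
\Delta_x:=\sum_{z\in\eta}d(x,z)^\alpha h_{\{x,z\}}(\eta)+\sum_{e\subset\eta}|e|^\alpha D_xh_e(\eta).
\]

\begin{lemma}\label{lem:ac}
Let $\alpha\ne0$. Almost surely, the image of $\vol$ under $x\mapsto\Delta_x$ is absolutely continuous.
\end{lemma}

\begin{proof}
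Fix $\eta$. For almost every $x$, the value $\Delta_x$ equals that of one of countably many functions of the form $x\mapsto\sum_{z\in A}d(x,z)^\alpha-a$, with $A\subset\eta$ finite and non-empty. Such a function is real analytic on the connected set $\XX^d\setminus A$. It is not constant, since the sum is positive and tends to $0$ or $\infty$ at infinity. So its gradient vanishes only on a null set, and preimages of null sets are null.
\end{proof}

\section{Cumulants and characteristic functions}\label{sec:cum}

\subsection{Cumulants}

For $f\ge0$ put $S_t(f):=\sum_{e\subset\eta}g_t(e)f(|e|)h_e(\eta)$. Let $\eta^1,\dots,\eta^k$ be independent copies of $\eta$, with union $\omega$. Given pairs $e_1,\dots,e_k$, join $i$ and $j$ whenever $Z_{e_i}\cap Z_{e_j}$ contains a point of $\omega$. We call the pairs \emph{linked} if the resulting graph on $\{1,\dots,k\}$ is connected.

For a partition $\pi$ of $\{1,\dots,k\}$, number its blocks, let $\pi(i)$ be the number of the block containing $i$, and put $c_\pi:=(-1)^{|\pi|-1}(|\pi|-1)!$. Let $\Theta_\pi$ be the intensity measure of the tuples $(x_1,y_1,\dots,x_k,y_k)$ for which the pairs $e_i=\{x_i,y_i\}$ are linked and each $e_i$ is an edge of $\mathrm{NNE}(\eta^{\pi(i)})$.

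\begin{lemma}\label{lem:cum}
If $\langle f_i^k\rangle<\infty$ for all $i$, the joint cumulant of $S_t(f_1),\dots,S_t(f_k)$ equals
\begin{equation}\label{eq:cum}
2^{-k}\sum_\pi c_\pi\int\prod_{i=1}^k\ind{x_i\in B_t}f_i(|e_i|)\,d\Theta_\pi ,
\end{equation}
and the integrals converge. Moreover, whenever the cumulants are covered by this condition,
\begin{align}
|\cum_kS_t(f)|&\le CV\langle f^k\rangle,\label{eq:ck}\\
\Big|\Cov(S_t(f),S_t(\tilde f))-\int g_t(e)^2f(|e|)\tilde f(|e|)\bar h_e\,de\Big|&\le CV\langle f\rangle\langle\tilde f\rangle,\label{eq:c2}\\
\Big|\cum_3S_t(f)-\int g_t(e)^3f(|e|)^3\bar h_e\,de\Big|&\le CV\langle f\rangle\langle f^2\rangle.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Let first the $f_i$ be bounded with bounded support. Without the restriction to linked tuples, \eqref{eq:cum} is the expression of a cumulant through moments. To see that the other tuples cancel, condition on $\omega$. The indices of the processes to which its points belong are then independent uniform colours.

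If $e_1,\dots,e_k\subset\omega$ are not linked, there is a non-empty proper subset $I$ of the indices such that $\omega\cap\bigcup_{i\in I}Z_{e_i}$ and $\omega\cap\bigcup_{i\notin I}Z_{e_i}$ are disjoint. So the conditional probability that each $e_i$ is an edge in colour $\pi(i)$ factorizes. By symmetry of the colours, it depends on $\pi$ only through the restrictions of $\pi$ to $I$ and $I^c$. The sum of $c_\pi$ over all $\pi$ with prescribed restrictions is zero; this is the identity that makes joint cumulants of two independent families vanish. This proves \eqref{eq:cum} for such $f_i$.

By the Mecke equation, $\Theta_\pi$ is a finite sum of terms, one for each pattern of coincidences among the endpoints. Each term has a density in the distinct endpoints, which vanishes unless their diameter is at most $3k\ell^*$. By monotonicity, the density is at most $2q(v(\ell^*))$. Hence Lemma \ref{lem:int} applies, and $x_1\in B_t$ contributes a factor $V$. With $\prod_if_i(|e_i|)\le\sum_if_i(|e_i|)^k$ we obtain convergence and \eqref{eq:ck}. General $f_i$ follow by monotone approximation.

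The terms with $e_1=\dots=e_k$ occur only if $|\pi|=1$, and they give the integrals in \eqref{eq:c2} and \eqref{eq:c3}. For $k=2,3$, every other term has a pair, say $e_k$, that differs from all the others. Apply the second bound of Lemma \ref{lem:int}, using $f(|e_1|)f(|e_2|)\le f(|e_1|)^2+f(|e_2|)^2$ if $k=3$.
\end{proof}

The measure $\Theta_\pi$ is invariant under isometries. The Mecke equation disintegrates it as $\int\Theta_\pi^{x_1}dx_1$ with an equivariant kernel. Put $\chi_t(x_1,\dots,x_k):=\vol(\bigcap_iB(x_i,t))/V\in[0,1]$.

\begin{lemma}\label{lem:limit}
The functions $\chi_t$ converge pointwise to a limit $\chi_\infty$. If $k\alpha>-d$, then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\cum_kF_t}V=2^{-k}\sum_\pi c_\pi\int\chi_\infty(x_1,\dots,x_k)\prod_i|e_i|^\alpha\,d\Theta_\pi^p .
\end{equation}
In $\RR^d$ the error in this limit is $O(V^{-1/d})$. For $k=2$ the limit $\sigma^2$ is positive.
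\end{lemma}

\begin{proof}
The function $(o,x)\mapsto\int\prod_i\ind{x_i\in B(o,t)}|e_i|^\alpha d\Theta^x_\pi$ depends only on $d(o,x)$. So we may fix $x=p$ and integrate over $o$ instead. Hence $\cum_kF_t/V$ equals the right-hand side of \eqref{eq:limit} with $\chi_t$ in place of $\chi_\infty$.

In $\RR^d$ we have $0\le1-\chi_t\le C\max_i|x_i-x_1|/t$, which gives the limit and the error bound. In $\HH^d$, let $o$ be uniform in $B_t$. Then $t-d(p,o)$ converges in law to an exponential variable and is independent of the direction of $o$. For a fixed direction, $d(o,x_i)-d(o,p)$ converges to the corresponding Busemann function. So $\chi_t$ converges, and dominated convergence applies.

For $\alpha=0$, positivity is \cite[Lemma 4.2]{STT}. Let $\alpha\ne0$. By \eqref{eq:D}, the Mecke equation and Lemma \ref{lem:int}, both $\EE\int(D_xF_t)^2dx$ and $\EE\iint(D_{x,y}F_t)^2dx\,dy$ are at most $CV\langle r^{2\alpha}\rangle$. By Lemma \ref{lem:ac} and stationarity, $\PP(|\Delta_x|>c)\ge3/4$ for some $c>0$. By \eqref{eq:Ex} there is a fixed $R$ with $\PP(D_xF_t\ne\Delta_x)\le1/4$ for all $x\in B_{t-R}$. Thus $\EE\int(D_xF_t)^2dx\ge cV$, and Proposition \ref{prop:ST} gives $\sigma^2>0$.
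\end{proof}

\subsection{Characteristic functions}

Define $\ell$ by $v(\ell)=(\log V)^2$. For every fixed $a$ we have $v(a\ell)\le L$ and $v(t-a\ell)\ge V/L$. By Lemma \ref{lem:q}, the probability that an edge with an endpoint in $B_t$ is longer than $\ell$ is negligible. By \eqref{eq:Ex}, the same holds for the members of $\cE_x$. We begin with high frequencies.

\begin{lemma}\label{lem:high}
Let $\alpha\ne0$. Uniformly for $|u|\ge1/V$, and up to a negligible term,
\[
|\EE e^{iuF_t}|\le\exp\big(-V\min\{u^2,1\}/L\big).
\]
\end{lemma}

\begin{proof}
We may replace $F_t$ by the sum $F^\circ$ over the edges of length at most $\ell$. Choose a maximal $8\ell$-separated set $p_1,\dots,p_n$ in $B_{t-4\ell}$, so that $n\ge V/L$. Put $Q_j:=B(p_j,1)$, and let $\mathcal F$ be generated by the restriction of $\eta$ to the complement of $\bigcup_jQ_j$.

Let $X_j$ be the contribution to $F^\circ$ of the pairs $e$ for which $Z_e$ meets $Q_j$. No pair contributes to two of the $X_j$, and $F^\circ-\sum_jX_j$ is $\mathcal F$-measurable. The $X_j$ depend on the disjoint balls $B(p_j,1+3\ell)$. Therefore
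\[
|\EE e^{iuF^\circ}|\le\prod_j\EE\big|\EE[e^{iuX_j}\mid\mathcal F]\big| .
\]
Put $\phi(x):=uD_xF^\circ(\eta\setminus Q_j)$. We separate the cases in which $Q_j$ contains no point, one point or more points. This gives
\[
\big|\EE[e^{iuX_j}\mid\mathcal F]\big|\le1-e^{-v(1)}\Big(1+v(1)-\Big|1+\int_{Q_j}e^{i\phi(x)}dx\Big|\Big)\le1-c\int_{Q_j}(1-\cos\phi(x))\,dx,
\]
because $|1+\int e^{i\phi}|^2\le(1+v(1))^2-2\int(1-\cos\phi)$.

The process $\eta\setminus Q_j$ has the law of $\eta$ given $\eta(Q_j)=0$. So, for $x$ uniform in $Q_j$, the variable $\phi(x)/u$ agrees with $Y:=\Delta_x(\eta\setminus Q_j)$ outside an event of negligible probability. The law of $Y$ does not depend on $j$ or $t$, and it has a density by Lemma \ref{lem:ac}. Fatou's lemma near $u=0$, continuity and the Riemann--Lebesgue lemma give $1-\EE\cos(uY)\ge c\min\{u^2,1\}$. The claim follows.
\end{proof}

Next we separate the very short edges. Put $w(e):=g_t(e)|e|^\alpha$. For $\alpha<0$ and $M\ge1$ let $\eps:=M^{1/\alpha}$, and call a pair \emph{short} if $|e|\le\eps$. Let $F'$ be the contribution to $F_t$ of the edges that are not short. For $\alpha>0$ no pair is short, $F':=F_t$, and terms containing the factor $M^{-\gamma}$ are read as zero.

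\begin{lemma}\label{lem:short}
Let $\alpha<0$ and $\psi(u):=\int_{\rm short}(e^{iuw(e)}-1)\,de$. Then
\[
\big|\EE e^{iuF_t}-e^{\psi(u)}\EE e^{iuF'}\big|\le C\big(M^{-\gamma}+|u|\langle r^\alpha\ind{r>\eps}\rangle\big)\int_{\rm short}\min\{1,|u|w(e)\}\,de .
\]
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ let $Y_\lambda:=e^{iuF'}\prod_e\big(1+\lambda(e^{iuw(e)}-1)\big)$, with the product over the short edges. Then $|Y_\lambda|\le1$, $Y_0=e^{iuF'}$ and $Y_1=e^{iuF_t}$. By the Mecke equation,
\[
\frac d{d\lambda}\EE Y_\lambda=\int_{\rm short}(e^{iuw(e)}-1)\,\EE[h_e(\eta)Y_\lambda^e]\,de .
\]
Here $Y_\lambda^e$, for $e=\{x,y\}$, is $Y_\lambda(\eta+\delta_x+\delta_y)$ without the factor belonging to $e$.

Outside an event of probability $C\eps^d=CM^{-\gamma}$, the ball $B(x,3\eps)$ contains no point of $\eta$. Then $h_e(\eta)=1$, and inserting $x$ and $y$ changes no other short edge. Moreover, $|F'(\eta+\delta_x+\delta_y)-F'(\eta)|$ is at most the total weight of the pairs in $\cE_x\cup\cE_y$ that are not short. With \eqref{eq:Ex}, it follows that $|\frac d{d\lambda}\EE Y_\lambda-\psi(u)\EE Y_\lambda|$ is bounded by the right-hand side of the claim. Since $\operatorname{Re}\psi(u)\le0$, integrating over $\lambda$ finishes the proof.
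\end{proof}

\begin{lemma}\label{lem:low}
Let $\alpha\ge-d/2$, $\alpha\ne0$ and $M=V^{1/3}$. Uniformly for $|u|\le L/\sqrt V$,
\[
\EE e^{iu(F'-\EE F')}=\exp\Big(-\frac{u^2}2\Var F'-\frac{iu^3}6\cum_3F'\Big)+O\big(L(V^{-1}+M^{1-\gamma})\big).
\]
\end{lemma}

\begin{proof}
Take the Voronoi cells of a maximal $1$-separated set $\{p_j\}$ in $\XX^d$. At most $CV$ of them meet $B_t$. Let $X_j$ be half the sum of $d(x,y)^\alpha$ over all $x\in\eta\cap B_t$ in the $j$-th cell and all $y\sim x$ with $\{x,y\}$ not short and $d(x,y)\le\ell$. Replace $X_j$ by zero if $\eta(B(p_j,2\ell+1))>8v(2\ell+1)$.

The sum $\tilde F:=\sum_jX_j$ satisfies $0\le\tilde F\le F'$, and $\PP(\tilde F\ne F')$ is negligible. By \eqref{eq:ck}, each moment of $F'$ grows at most polynomially in $V$. So the cumulants of $\tilde F$ and $F'$ of any fixed order differ negligibly.

The $X_j$ are bounded by $LM$ and have a dependency graph of degree at most $L$. Proposition \ref{prop:FMN} gives $|\cum_k\tilde F|\le k!\,V(LM)^k$ for all $k\geq2$. As $|u|M\le LV^{-1/6}$, the cumulant series of $\log\EE e^{iu\tilde F}$ converges, and its terms with $k\ge12$ sum to $O(L/V)$. For $4\le k\le11$, \eqref{eq:ck} and $V=M^3$ give
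\[
|u^k\cum_kF'|\le LV^{1-k/2}(1+M^{k-\gamma})\le L(V^{-1}+M^{1-\gamma}).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{An asymptotic expansion}

Given $M\ge1$ and $b>0$, let $\nu$ be the image under $w/b$ of the measure $de$ on the short pairs with $g_t(e)>0$. By \eqref{eq:vol}, the pairs with $g_t(e)=1/2$ form a fraction $O(r)$ of those of length $r$. Hence, for $\alpha<0$, the measure $\nu$ is concentrated on $y\ge M/(2b)$, where
\begin{equation}\label{eq:nu}
\nu(dy)=\frac{\kappa_d}2Vb^{-\gamma}\Big(\ind{y\ge M/b}+O\big((by)^{1/\alpha}\big)\Big)\gamma y^{-\gamma-1}\,dy .
\end{equation}
For $\alpha>0$ we have $\nu=0$.

Now let $\alpha\ge-d/2$, $\alpha\ne0$ and $M=V^{1/3}$. Put $b:=\sqrt{\Var F_t}$ if $\gamma>2$ and $b:=b_t$ if $\gamma=2$, and let $X:=(F_t-\EE F_t)/b$. Let $\rho$ be $V^{-1/2}$, $V^{-1/2}\log V$, $V^{1-\gamma/2}$ or $1/\log V$ according as $\gamma>3$, $\gamma=3$, $2<\gamma<3$ or $\gamma=2$. In each case
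\begin{equation}\label{eq:rho}
V^{-1}+M^{1-\gamma}\le2\rho V^{-1/6},\qquad Vb^{-\gamma}\le C\rho\quad(\alpha<0).
\end{equation}
Define
\begin{gather*}
a_2:=\frac{\Var F'}{b^2}+\int_0^1y^2\,\nu(dy)-1,\qquad a_3:=\frac{\cum_3F'}{b^3},\\
R_y(x):=\Phi(x-y)-\Phi(x)+y\Phi'(x)-\frac{y^2}2\Phi''(x)\ind{y\le1},\\
\Psi:=\Phi+\frac{a_2}2\Phi''-\frac{a_3}6\Phi'''+\int R_y\,\nu(dy).
\end{gather*}

We first estimate the coefficients. For short pairs, $1-\bar h_e\le v_e\le CM^{-\gamma}$, and $\langle r^\alpha\ind{r\le\eps}\rangle\le CM^{1-\gamma}$. If $\gamma>2$, we apply \eqref{eq:c2} to $\Var F_t-\Var F'=\Cov(F_t-F',F_t+F')$ and obtain
\begin{equation}\label{eq:a2}
a_2=-\int_1^\infty y^2\,\nu(dy)+O(M^{1-\gamma}).
\end{equation}
If $\gamma\in\{2,3\}$, then \eqref{eq:c2}, \eqref{eq:c3} and \eqref{eq:vol} give $\cum_\gamma F'=\frac12\gamma\kappa_dV\log M+O(V)$. With \eqref{eq:nu},
\begin{equation}\label{eq:log}
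\cum_\gamma F'+b^\gamma\int_0^1y^\gamma\,\nu(dy)=\tfrac12\gamma\kappa_dV\log b+O(V).
\end{equation}
For $\gamma=2$ the right-hand side is $b^2+O(V)$, so that $a_2=O(\rho)$. By \eqref{eq:ck}, $a_3=O(\rho)$ in all cases, and $a_3=o(\rho)$ if $\gamma<3$. Altogether,
\begin{equation}\label{eq:coef}
|a_2|+|a_3|+\int\min\{y,y^3\}\,\nu(dy)\le C\rho .
\end{equation}
Taylor's formula shows that $\|R_y\|_K$, $\|R_y\|_W$ and $\|R_y'\|_K$ are at most $C\min\{y,y^3\}$. In particular $\|\Psi'\|_K\le C$.

\begin{proposition}\label{prop:exp}
For $\diamondsuit\in\{K,W\}$ we have $\|\PP(X\le\cdot\,)-\Psi\|_\diamondsuit=O(\rho^{17/16})$.
\end{proposition}

\begin{proof}
We have $\hat\Psi(\theta)=e^{-\theta^2/2}(1+z(\theta))$, where
\[
z(\theta):=-\frac{a_2\theta^2}2-\frac{ia_3\theta^3}6+\int\Big(e^{i\theta y}-1-i\theta y+\frac{\theta^2y^2}2\ind{y\le1}\Big)\nu(dy).
\]
By \eqref{eq:coef}, $|z(\theta)|\le C\rho(|\theta|+|\theta|^3)$. Choose a power $L_0$ of $\log V$ so large that $\EE e^{i\theta X}$ and $\hat\Psi(\theta)$ are negligible for $L_0\le|\theta|\le V$. This is possible by Lemma \ref{lem:high}.

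Let $|\theta|\le L_0$ and $u=\theta/b$. The bound in Lemma \ref{lem:short} is at most
\[
C(M^{-\gamma}+|u|)\,|u|VM^{1-\gamma}\le LM^{1-\gamma}.
\]
Also $\EE(F_t-F')=b\int y\,\nu(dy)+O(VM^{1-2\gamma})$, and $|u|VM^{1-2\gamma}\le LM^{1-\gamma}$. Together with Lemma \ref{lem:low} and \eqref{eq:rho}, this yields
\[
\EE e^{i\theta X}=e^{-\theta^2/2+z(\theta)}+O(L\rho V^{-1/6}).
\]
If $\gamma>2$, then $z\to0$ uniformly on this range. If $\gamma=2$, then \eqref{eq:nu} gives $\operatorname{Re}z\le C\rho\,\theta^2\log(2+|\theta|)\le\theta^2/4$. Since $|e^z-1-z|\le|z|^2\max\{1,e^{\operatorname{Re}z}\}$, in both cases
\[
|\EE e^{i\theta X}-\hat\Psi(\theta)|\le C\rho^2(\theta^2+\theta^6)e^{-\theta^2/4}+L\rho V^{-1/6}.
\]
For $|\theta|\le V^{-2}$ we use instead the trivial bound $CV|\theta|$. Proposition \ref{prop:Esseen} with $U=V$ now gives
\[
\|\PP(X\le\cdot\,)-\Psi\|_K=O(\rho^2+L\rho V^{-1/6})=O(\rho^{5/4}).
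\]

For the $L^1$-norm put $\Lambda:=\rho^{-1/8}$. The interval $[-\Lambda,\Lambda]$ contributes $O(\rho^{9/8})$. Outside it we compare both functions with $\ind{x\ge0}$. For $y\le\Lambda/2$ we have $\int_{|x|>\Lambda}|R_y(x)|dx\le C\min\{y,y^3\}e^{-c\Lambda^2}$, while $\int_{\Lambda/2}^\infty y\,\nu(dy)\le C\rho/\Lambda$. So $\Psi$ contributes $O(\rho^{9/8})$.

The distribution function contributes $\EE(|X|-\Lambda)_+$. If $\alpha<0$, let $F''$ be the contribution to $F_t$ of the edges with $|e|^\alpha\le b\sqrt\Lambda$. If $\alpha>0$, let $F'':=F_t$. Then $\EE(F_t-F'')\le Cb\rho\Lambda^{-1/2}$. By \eqref{eq:ck}, $Y:=(F''-\EE F'')/b$ satisfies $|\cum_kY|\le C\Lambda^{(k-2)/2}$ for each $k\geq2$. Hence $\EE Y^k\le C\Lambda^{k/2}$ for even $k$, and
\[
\EE(|X|-\Lambda)_+\le C\rho\Lambda^{-1/2}+\Lambda^{1-k}\,\EE Y^k=O(\rho^{17/16})
\]
if we take $k=34$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rates} and \ref{thm:heavy}}

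\begin{proof}[Proof of Theorem \ref{thm:rates}]
The limits exist by Lemma \ref{lem:limit}. Let $\alpha\ne0$, and let $\tilde R_y$ be $R_y$ with the indicator omitted. Then $\|\tilde R_y\|_\diamondsuit\le C\min\{y^2,y^3\}$ and $\|\tilde R_y+y^3\Phi'''/6\|_\diamondsuit\le Cy^4$. By Proposition \ref{prop:exp} and \eqref{eq:a2}, in both norms,
\[
\PP(X\le\cdot\,)-\Phi=-\frac{a_3}6\Phi'''+\int\tilde R_y\,\nu(dy)+o(\rho).
\]

If $\gamma>3$, the integral is $O(Vb^{-3}M^{3-\gamma})=o(\rho)$. Moreover $\cum_3F'/V\to\tau(\alpha)$, by dominated convergence as in Lemma \ref{lem:limit}.

If $\gamma=3$, the integral is $-\frac16\Phi'''\int_0^1y^3\nu(dy)+O(V^{-1/2})$, and \eqref{eq:log} gives the claim.

If $2<\gamma<3$, then $a_3=o(\rho)$. By \eqref{eq:nu} and dominated convergence, the integral is $\frac12\kappa_dVb^{-\gamma}(G_\gamma+o(1))$. Here $G_\gamma\ne0$, because its Fourier--Stieltjes transform has positive real part for $\theta\ne0$.

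For $\alpha=0$ the upper bound is \cite[Theorem 1.1]{STT}. For the lower bound, note that $2F_t$ is an integer. So the distribution function of the standardized variable is constant on consecutive intervals of length $\delta:=1/(2\sqrt{\Var F_t})\ge cV^{-1/2}$. On each such interval in $[-1,1]$ it differs from $\Phi$ by at least $c\delta$ in the supremum norm and by at least $c\delta^2$ in $L^1$. There are at least $1/\delta$ of these intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
(i) Here $\frac12\kappa_dVb^{-2}\sim\rho$. Proposition \ref{prop:exp} and \eqref{eq:nu} give, in both norms,
\[
\PP(X\le\cdot\,)-\Phi=\rho\,G_2+\frac{a_2}2\Phi''+o(\rho),\qquad G_2:=\int_0^\infty2R_y\,y^{-3}\,dy,
\]
with $a_2=O(\rho)$. This is the upper bound. The real part of the transform of $G_2$ is $e^{-\theta^2/2}\theta^2(\log|\theta|+\text{const})$. So $G_2$ has positive distance from the line spanned by $\Phi''$, which gives the lower bound.

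(ii) Take $b=V^{1/\gamma}$ and $M=\zeta b$ with a fixed $\zeta\in(0,1)$, and let $u=\theta/b$. The integral in Lemma \ref{lem:short} is at most $C\zeta^{-\gamma}$. The factor in front of it is $O(M^{-\gamma}+(\log M+M^{1-\gamma})/b)$, which tends to zero. By \eqref{eq:nu} and \eqref{eq:vol},
\[
\psi(u)\to\frac{\kappa_d}2\int_\zeta^\infty(e^{i\theta y}-1)\gamma y^{-\gamma-1}dy,\qquad\frac{m_t-\EE F'}b\to\frac{\kappa_d}2\int_\zeta^1\gamma y^{-\gamma}dy .
\]
Finally, $\Var(F'/b)\le C\zeta^{2-\gamma}+o(1)$ by \eqref{eq:ck}. Let $t\to\infty$ and then $\zeta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tau} (i) and (ii)}

In this subsection $c$ and $C$ are absolute constants. The integrals in \eqref{eq:limit} with $k=3$ converge absolutely and locally uniformly for complex $\alpha$ with $\operatorname{Re}\alpha>-d/3$. So $\tau$ is analytic. Let $r(\cdot)$ be the inverse function of $v$, and put
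\[
I:=\int_0^\infty r(s)^{3\alpha}q(s)\,ds,\qquad I_j:=\int_0^\infty r(s)^{j\alpha}(1+s)^5q(s)\,ds\quad(j=1,2).
\]
The only negative terms in \eqref{eq:limit} come from the three partitions with two blocks. By symmetry their integrals have the same value $J$. Among the positive terms we keep only the one with $x_1=x_2=x_3$ and $y_1=y_2=y_3$, for which $\chi_\infty=1$. This gives
\begin{equation}\label{eq:taulow}
8\tau(\alpha)\ge I-3J .
\end{equation}

\begin{lemma}\label{lem:J}
We have $J\le Cd^6I_1I_2$ in $\RR^d$ and $J\le Cd^6e^{-cd}I_1I_2$ in $\HH^d$.
\end{lemma}

\begin{proof}
Take $\pi=\{\{1,2\},\{3\}\}$. We use $|e_1|^\alpha|e_2|^\alpha\le|e_1|^{2\alpha}+|e_2|^{2\alpha}$ and treat the first term; the second is symmetric. A linked triple is connected through at most two points of $\omega$. Applying the Mecke equation to these points and to the endpoints, we obtain a bounded number of integrals in at most eight variables, one of which is fixed at $p$. Join each connecting point in $Z_{e_i}$ to the nearer endpoint of $e_i$. Together with $e_1,e_2,e_3$, this gives a connected graph on the variables, all of whose links have length at most $\max_i|e_i|$.

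Put $s_i:=v_{e_i}$, and restrict to $\max\{s_1,s_2\}-s_1\in[j,j+1)$ for an integer $j\ge0$. By monotonicity and Lemma \ref{lem:q}, the probability that the three pairs are edges is at most $4q(j)q(s_1)q(s_3)$. Choose a spanning tree containing the disjoint pairs $e_1$ and $e_3$, and integrate along it. Each of the at most five other links contributes at most $s_1+s_3+j+1\le(1+s_1)(1+s_3)(1+j)$. Since $\sum_j(1+j)^5q(j)\le Cd^6$ and $\chi_\infty\le1$, the first bound follows.

In $\HH^d$, let $z$ be the midpoint of $x_1$ and $x_3$, and let $D:=d(x_1,x_3)$. For every point $o$,
\[
\cosh d(o,x_1)+\cosh d(o,x_3)=2\cosh(D/2)\cosh d(o,z).
\]
So $B(x_1,t)\cap B(x_3,t)\subset B(z,t')$ with $\cosh t'=\cosh t/\cosh(D/2)$. It follows that
\[
\chi_\infty\le\cosh(D/2)^{1-d}\le e^{-cd}+\ind{D\le1}.
\]
For the term with the indicator, include the link $\{x_1,x_3\}$ in the spanning tree. It contributes $v(1)\le\kappa_d(\sinh1)^{d-1}\le Ce^{-d}$.
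\end{proof}

Since $\int(1+s)^{15}q(s)ds\le Cd^{16}$, H\"older's inequality for the measure $q(s)ds$ gives
\[
I_j\le I^{j/3}(Cd^{16})^{1-j/3},\qquad j=1,2 .
\]
In $\HH^d$ we therefore have $J\le Cd^{22}e^{-cd}I$, uniformly in $\alpha$. With \eqref{eq:taulow}, this proves (ii).

For (i), fix $\XX^d$. As $\alpha\downarrow-d/3$ we have $I\to\infty$, while $I_1$ and $I_2$ stay bounded. Next let $\alpha\to\infty$ and fix $s_0$. Since $I\ge r(s_0+1)^{3\alpha}\int_{s_0+1}^\infty q$, the part of $I_2$ with $s\le s_0$ is $o(I^{2/3})$. The remaining part is at most $I^{2/3}(\int_{s_0}^\infty(1+s)^{15}q(s)ds)^{1/3}$. As $s_0$ is arbitrary, $I_2=o(I^{2/3})$. So $J=o(I)$ at both ends of the interval, and $\tau$ is positive there. Its zeros thus lie in a compact subinterval, and by analyticity there are finitely many. \qed

\subsection{Proof of Theorem \ref{thm:tau} (iii)}

Let $\XX^d=\RR^d$ and $\alpha=\beta d$, with $\beta>0$ fixed. We multiply all weights $|e|^\alpha$ by the same positive constant, so that they become $w_e:=(v_e/2d)^\beta$. This does not affect the sign of $\tau$. From now on constants may depend on $\beta$, but not on $d$. A probability is \emph{very small} if it is $O(d^{-n})$ for every $n$. We write $\|\cdot\|_k$ for the norm in $L^k(\PP)$. Our aim is to show that
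\begin{equation}\label{eq:aim}
\tau(\beta d)=(1-3\beta)(1-\beta)^3\Big(\frac d{1+\beta}\Big)^3+o(d^3)\qquad\text{as }d\to\infty .
\end{equation}

Bernstein's inequality gives $\PP(|T-2d|\ge y)\le Ce^{-c\min\{y,y^2/d\}}$. Since $\Var h_e\le\min\{\bar h_e,1-\bar h_e\}$, Lemma \ref{lem:q} yields, for fixed $j\ge0$ and $\delta>0$,
\begin{equation}\label{eq:window}
m:=\frac{\EE F_t}V=\frac12\int_0^\infty w_e\bar h_e\,dv_e\sim\frac d{1+\beta},\qquad\int_0^\infty w_ev_e^j(\Var h_e)^\delta\,dv_e\le Cd^{j+1/2}.
\end{equation}
We also need the crude bounds
\begin{equation}\label{eq:crude}
\Big\|\sum_{e\in\cE_0}w_e\Big\|_k+\Big\|\int\sum_{e\in\cE_{0,y}}w_e\,dy\Big\|_k\le d^{C},\qquad C=C(k,\beta).
\end{equation}
To see them, expand the $k$-th moments by the Mecke equation. In each term, at most $3k$ variables form a connected graph with the origin, whose links are no longer than the longest pair $e$. The configurations with $v_e\in[j,j+1)$ therefore contribute at most $C(j+1)^{3k+k\beta}q(j)$. The sum over $j$ is polynomially bounded in $d$.

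The first step is to show that one additional point deletes few edges at a given vertex.

\begin{lemma}\label{lem:pivot}
Let $N_0,N_1,\dots$ be independent standard Gaussian vectors in $\RR^d$. Let $\cK$ and $\cK^+$ be the least $n$ for which $0$ lies in the convex hull of $N_1,\dots,N_n$ and of $N_0,\dots,N_n$, respectively. Then $\|\cK-\cK^+\|_k\le Cd^{0.02}$ for every fixed $k$.
\end{lemma}

\begin{proof}
The argument is a variant of Gordon's escape theorem \cite{Gordon}. Put $j:=\lceil d^{0.02}\rceil$, and let $A_n$ be the set of unit vectors $x$ with $\langle N_i,x\rangle>0$ for $1\le i\le n$. If $\cK^+=n$ and $\cK>n+j$, then $A_n\ne\emptyset$ and
\[
Y:=\sup_{x\in A_n}\langle N_0,x\rangle\le0,\qquad Y':=\sup_{x\in A_n}\sum_{i=n+1}^{n+j}\min\{\langle N_i,x\rangle,0\}=0 .
\]
Condition on $N_1,\dots,N_n$. As functions of the remaining Gaussian coordinates, $Y$ is $1$-Lipschitz and $Y'$ is $\sqrt j$-Lipschitz. Symmetrization and the contraction principle \cite[Theorem 11.6]{BLM} give
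\[
\EE Y'\le-j/\sqrt{2\pi}+2\sqrt j\,\EE Y .
\]
So either $\EE Y\ge\sqrt j/10$ or $\EE Y'\le-j/6$. In both cases, Gaussian concentration \cite[Theorem 5.6]{BLM} bounds the probability of the above event by $e^{-j/200}$. Hence
\[
\PP(\cK-\cK^+>j)\le3d\,e^{-j/200}+\PP(\cK>3d),
\]
which is very small by Wendel's theorem. As $0\le\cK-\cK^+\le\cK$ and $\|\cK\|_{2k}\le Cd$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $a:=\EE\Delta_0$. For every fixed $k$ we have $\|\Delta_0-a\|_k\le Cd^{0.55}$.
\end{lemma}

\begin{proof}
Put $\delta:=d^{0.55}$. The variable $\Delta_0$ is the weight of the new edges minus the weight of the deleted edges. By \eqref{eq:crude}, it suffices to show that each of these is within $C\delta$ of a constant, outside an event of very small probability.

\emph{New edges.} Outside such an event, $0$ is adjacent to all $z\in\eta$ with $v(|z|)\le2d-\delta$ and to none with $v(|z|)>2d+\delta$. This follows from the Mecke equation and the tail bound for $T$. By Bernstein's inequality, we may also assume that the shell between these radii contains at most $3\delta$ points, and that the sum of $w_{\{0,z\}}$ over the inner ball is within $\delta$ of its mean.

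\emph{Deleted edges.} Let $v(r_0)=3d$. By \eqref{eq:Ex}, we may ignore the pairs longer than $r_0$. Consider three generations of a branching random walk started at $0$, in which the children of $z$ form a unit-intensity Poisson process in $B(z,r_0)$. Explore the particles of generations $0,1,2$ in breadth-first order. Discard, with its descendants, each child that lies in the ball of an earlier explored particle other than its parent. The surviving particles other than $0$ form a Poisson process in the union of the explored balls, which we complete to $\eta$.

The expected number of pairs of particles is $O(d^6)$. The difference of two particles that are not adjacent in the tree is a sum of between two and six independent uniform vectors in $B_{r_0}$. With probability $1-O(e^{-cd})$, these vectors have lengths at least $0.9\,r_0$ and mutual inner products at most $r_0^2/100$ in absolute value. Their sum is then longer than $r_0$. So, outside an event of very small probability, nothing is discarded, and the other points of $\eta+\delta_0$ within distance $r_0$ of an explored particle are exactly its tree neighbours.

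On this event the deleted weight is $\sum_zY_z$, where $z$ runs over the first generation. Here $Y_z$ is the weight of the deleted edges from $z$ to its children, computed from tree neighbours only. It is a function of $z$ and its descendants. Thus, in the branching random walk, $\sum_zY_z$ is a compound Poisson variable of rate $3d$.

The edge from $z$ to its $i$-th nearest child can be deleted only if $\cK^+<i\le\cK$. Here $\cK$ and $\cK^+$ are formed from the directions of the children, extended to an infinite independent sequence, with the direction from $z$ to $0$ in the role of $N_0$. So $0\le Y_z\le C(\cK-\cK^+)$. By Lemma \ref{lem:pivot}, the $k$-th cumulant of $\sum_zY_z$ is $O(d^{1+0.02k})$. Its centred $L^k$-norms are therefore $O(d^{0.52})$, and Markov's inequality completes the proof.
\end{proof}

Next we express $\tau$ through the stationary fields
\[
H_s(x):=P_s\Delta_x(\eta_s),\qquad\xi_s(x):=H_s(x)-a,\qquad k_s(x,y):=D_yH_s(x).
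\]
We write $\xi_s$ for $\xi_s(0)$. The kernel $k_s$ is symmetric. So for any jointly stationary field $Y$ and any function $f$ for which the integrals exist,
\begin{equation}\label{eq:swap}
\int\EE[Y(y)f(k_s(0,y))]\,dy=\int\EE[Y(0)f(k_s(0,y))]\,dy .
\end{equation}

\begin{lemma}\label{lem:formula}
We have $a=(1-\beta)m$ and
\begin{multline*}
\tau=(1-3\beta)a^3+3(1-2\beta)a\int_0^1\EE\xi_s^2\,ds+\int_0^1\EE\xi_s^3\,ds\\
+3\int_0^1\!\!\int_0^s\!\!\int\EE\big[\xi_u(y)\big(2\xi_sk_s(0,y)+k_s(0,y)^2\big)\big]\,dy\,du\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
In this proof $d$ is fixed. Put $H_s^t(x):=P_sD_xF_t(\eta_s)$ and $Y_s:=\EE[F_t\mid\eta_s]-\EE F_t$. It\^o's formula gives
\[
\cum_3F_t=\int_0^1\!\!\int\EE\big[H^t_s(x)^3+3Y_sH_s^t(x)^2\big]\,dx\,ds .
\]
By \eqref{eq:cov} for the process $\eta_s$,
\[
\EE[Y_sH_s^t(x)^2]=\int_0^s\!\!\int\EE\big[H^t_u(y)D_y(H^t_s(x)^2)\big]\,dy\,du .
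\]
By the Mecke equation and Lemma \ref{lem:q}, every $L^k$-norm of $\sum_{e\in\cE_A,\,|e|\ge R}w_e$ decays faster than any power of $R$, uniformly in $A$. Each $e\in\cE_{x,y}$ has $|e|\ge|x-y|/3$. If $x\in Z_e$, then $g_t(e)=\ind{x\in B_t}$ unless $2|e|\ge d(x,\partial B_t)$. In view of \eqref{eq:D}, we may therefore divide by $V$ and pass to the limit:
\begin{equation}\label{eq:ito}
\tau=\int_0^1\EE H_s(0)^3\,ds+3\int_0^1\!\!\int_0^s\!\!\int\EE\big[H_u(y)D_y(H_s(0)^2)\big]\,dy\,du\,ds .
\end{equation}

We now use scaling. Multiplying the intensity by $\lambda$ is a dilation that multiplies all weights by $\lambda^{-\beta}$. Formula \eqref{eq:russo} applies to the functionals below once the pairs longer than $R$ are removed. The above bounds are locally uniform in $\lambda$ and allow us to let $R\to\infty$. Differentiating $\EE_\lambda F_t=\lambda^{1-\beta}mV$ at $\lambda=1$ and letting $t\to\infty$ gives $a=(1-\beta)m$. Differentiating $\EE_\lambda\Delta_0=\lambda^{-\beta}a$ gives
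\begin{equation}\label{eq:scale1}
\int\EE k_s(0,y)\,dy=-\beta a .
\end{equation}
Finally, take independent Poisson processes $\eta^0,\eta',\eta''$ of intensities $\lambda s$, $\lambda(1-s)$, $\lambda(1-s)$. Then
\[
\EE\big[(\Delta_0(\eta^0+\eta')-a)(\Delta_0(\eta^0+\eta'')-a)\big]=\EE(\lambda^{-\beta}H_s(0)-a)^2 .
\]
Differentiating at $\lambda=1$ yields
\begin{equation}\label{eq:scale2}
s\int\EE D_y(\xi_s^2)\,dy+2(1-s)\int\EE[\xi_sk_s(0,y)]\,dy=-2\beta\,\EE\xi_s^2 .
\end{equation}

Insert $H=a+\xi$ into \eqref{eq:ito}. The first integrand becomes $a^3+3a\EE\xi_s^2+\EE\xi_s^3$. The product in the second is
\[
2a^2k_s(0,y)+aD_y(\xi_s^2)+2a\,\xi_u(y)k_s(0,y)+\xi_u(y)D_y(\xi_s^2).
\]
By \eqref{eq:scale1}, the first summand contributes $-3\beta a^3$ to $\tau$. In the third we use $\EE[k_s\mid\eta_u]=k_u$ and \eqref{eq:swap}, and integrate over $s\in[u,1]$. By \eqref{eq:scale2}, the second and third summands together then contribute $-6\beta a\int_0^1\EE\xi_s^2ds$. The fourth gives the last term of the claim.
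\end{proof}

\begin{lemma}\label{lem:Q}
The variable $\cQ_s:=\int|k_s(0,y)|\,dy$ satisfies $\EE\cQ_s\le Cd^{7/4}(1-s)^{-1/2}$.
\end{lemma}

\begin{proof}
We have
\[
D_y\Delta_0=w_{\{0,y\}}h_{\{0,y\}}+\sum_{z\in\eta}w_{\{0,z\}}D_yh_{\{0,z\}}+\sum_{z\in\eta}w_{\{y,z\}}D_0h_{\{y,z\}}+\sum_{e\subset\eta}w_eD_{0,y}h_e .
\]
The first term contributes at most $2m$. Since $D_xh_e\in\{0,-1\}$ and $\vol(Z_e)\le2v_e$, the Cauchy--Schwarz inequality and \eqref{eq:chaos} with $s=0$ give
\begin{equation}\label{eq:infl}
\int\EE(D_xh_e)^2dx=\int_{Z_e}|\EE D_xh_e|\,dx\le(2v_e\Var h_e)^{1/2}.
\end{equation}
By \eqref{eq:window}, the second and third terms thus contribute $O(d)$.

For the last term we apply the Mecke equation, first to the process that is averaged in $P_s$ and then to $\eta_s$. Recall that $h_e$ does not depend on the presence of the endpoints of $e$. By translation invariance, the contribution is at most
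\[
\frac12\int_0^\infty w_e\iint_{Z_e\times Z_e}\EE|P_sD_{x,y}h_e(\eta_s)|\,dx\,dy\,dv_e .
\]
By \eqref{eq:chaos} for $G=D_xh_e$ and by \eqref{eq:infl},
\[
\iint\EE(P_sD_{x,y}h_e(\eta_s))^2\,dx\,dy\le(1-s)^{-1}(2v_e\Var h_e)^{1/2}.
\]
So the integral over $Z_e\times Z_e$ is at most $C(1-s)^{-1/2}v_e^{5/4}(\Var h_e)^{1/4}$. Now apply \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau} (iii)]
We bound the terms in Lemma \ref{lem:formula}. By Lemma \ref{lem:conc} and Jensen's inequality, $\|\xi_s\|_k\le Cd^{0.55}$ for all $s$. So the second and third terms are $O(d^{2.1})$. By \eqref{eq:swap} and \eqref{eq:cov}, for each $u$,
\[
\int_u^1\!\!\int\EE\big[|\xi_u(y)|\,k_s(0,y)^2\big]\,dy\,ds=\EE\big[|\xi_u|\Var(\Delta_0\mid\eta_u)\big]\le\|\xi_1\|_3^3=O(d^{1.65}).
\]
By \eqref{eq:swap} and H\"older's inequality, for $n>2$,
\[
\int\EE\big|2\xi_u(y)\xi_sk_s(0,y)\big|\,dy\le\EE\big[(\xi_u^2+\xi_s^2)\cQ_s\big]\le2\|\xi_1\|_{2n}^2\,\|\cQ_s\|_1^{1-2/n}\|\cQ_s\|_2^{2/n}.
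\]
We have $\|\cQ_s\|_2\le d^C$ by \eqref{eq:D} and \eqref{eq:crude}. For a large fixed $n$, Lemma \ref{lem:Q} therefore bounds the last expression by $Cd^{2.9}(1-s)^{-1/2}$, which is integrable in $s$. Hence $\tau=(1-3\beta)a^3+O(d^{2.9})$. Together with $a=(1-\beta)m$ and \eqref{eq:window}, this proves \eqref{eq:aim}.

The leading coefficient in \eqref{eq:aim} changes sign at $\beta=1/3$ and at $\beta=1$. Since $\tau$ is continuous, it has zeros $\alpha_d$ and $\alpha_d'$ as claimed.

Finally, fix $d\ge32$ and a positive zero $\alpha$ of $\tau$. Then $\nu=0$, $a_2=0$ and $\Psi=\Phi-a_3\Phi'''/6$. By Lemma \ref{lem:limit}, $a_3=O(V^{-1/2-1/d})$. Proposition \ref{prop:exp} bounds both distances by $O(V^{-1/2-1/d}+V^{-17/32})=O(V^{-1/2-1/d})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} E. Azmoodeh and G. Peccati. Optimal Berry--Esseen bounds on the Poisson space. arXiv:1505.02578.
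\bibitem{BY} Yu. Baryshnikov and J. E. Yukich. Gaussian limits for random measures in geometric probability. \emph{Ann. Appl. Probab.} 15 (2005), 213--253.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.
\bibitem{CM} S. N. Chiu and I. Molchanov. A new graph related to the directions of nearest neighbours in a point process. \emph{Adv. Appl. Probab.} 35 (2003), 47--55.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
\bibitem{Gordon} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\RR^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, 1988, 84--106.
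\bibitem{GH} F. G\"otze and C. Hipp. Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 211--239.
\bibitem{Hall} P. Hall. \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.
\bibitem{HLS} D. Hug, G. Last and M. Schulte. Boolean models in hyperbolic space. arXiv:2408.03890.
\bibitem{LPmart} G. Last and M. D. Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. \emph{Stochastic Process. Appl.} 121 (2011), 1588--1606.
\bibitem{LP} G. Last and M. D. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Pen} M. D. Penrose. Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.} 6 (1996), 528--544.
\bibitem{Petrov} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
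\bibitem{RST} M. Reitzner, M. Schulte and C. Th\"ale. Limit theory for the Gilbert graph. \emph{Adv. Appl. Math.} 88 (2017), 26--61.
\bibitem{STT} H. Sambale, C. Th\"ale and T. Trauthwein. Central limit theorems for the nearest neighbour embracing graph in Euclidean and hyperbolic space. arXiv:2411.00748.
\bibitem{ST} M. Schulte and V. Trapp. Lower bounds for variances of Poisson functionals. \emph{Electron. J. Probab.} 29 (2024), 1--43.
\bibitem{TT} T. Trauthwein. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.
\bibitem{TY} T. Trauthwein and J. E. Yukich. Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.
\bibitem{Wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11 (1962), 109--111.
\end{thebibliography}

\end{document}
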